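\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Central Limit Theorems in the Metric Oppenheim Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of integer points at which a random indefinite quadratic form in $d\ge3$ variables takes small values. We prove that this number satisfies a Central Limit Theorem, with an explicit variance, when the target shrinks at the critical rate up to a slowly varying factor. At the critical rate we also determine the exact order of the error term for almost every form, by proving a Law of the Iterated Logarithm. Both results hold for forms of every degree $n\ge2$. The proofs embed the counting function in a Brownian martingale on the space of forms, and use correlations of order at most five.
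\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a real form of degree $n\ge2$ in $d\ge3$ variables which is \emph{indefinite}, that is, takes both signs. Given a bounded interval $I$ of positive length and a function $\psi:[1,\infty)\to(0,\infty)$, put
$$
\Omega_T(F)=\big\{x\in\bR^d:\ 1\le|x|\le T,\ F(x)\in\psi(|x|)I\big\},\qquad N_T(F)=|\bZ^d\cap\Omega_T(F)|.
$$
For generic $F$ one expects that $N_T(F)\sim\vol(\Omega_T(F))$ whenever the volume tends to infinity. For $n=2$ this is the metric form of the quantitative Oppenheim problem. We are interested in the true size of the difference $N_T(F)-\vol(\Omega_T(F))$ and in its distribution.

Schmidt \cite{Sch} proved that, for almost every lattice, the discrepancy of an increasing family of sets of volume $V$ is $O(V^{1/2+\eps})$. This raises the question of which limit laws lie behind the exponent $1/2$ (see \cite{BG2,Das,Holm}). In fixed dimension, Central Limit Theorems are known for Diophantine approximation by linear forms \cite{DFV,BG1}, for products of linear forms and norms \cite{BG1,BG2}, for symplectic, affine and congruence versions of these problems \cite{Holm,Das}, and for multiplicative approximation \cite{BFG}. In all these cases a group of diagonal matrices tiles the domain by logarithmically many pieces, and the proofs rest on the mixing properties of this group. There are also results in which the dimension tends to infinity \cite{SS}.

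The domains $\Omega_T(F)$ are thin neighbourhoods of curved cones, and no such tiling is available for them. In fact, a generic form of degree $n\ge3$ has only finitely many linear symmetries. As far as we know, no limit law has been proved for $N_T(F)$ for any $n\ge2$ and $d\ge3$.

The following picture indicates why one should hold. Each integer vector $x$ determines a slab in the space of forms, namely the set of $F$ for which $x$ is a solution. When $\psi(r)$ is close to the critical rate $r^{n-d}$, this slab has width roughly $|x|^{-d}$. Vectors of very different lengths therefore depend on very different digits of the coefficients of $F$. If $F$ is revealed with increasing precision, the count should evolve like a martingale with about $\log T$ steps. A single step involves a power of $T$ slabs in a space of fixed dimension, and we cannot find its distribution. However, only its quadratic variation is needed, and this is governed by intersections of a bounded number of slabs.

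We turn this picture into a proof of a Central Limit Theorem (CLT) and a Law of the Iterated Logarithm (LIL). The treatment of a counting function as a sum of logarithmically many weakly dependent pieces, which are truncated and then estimated separately on well-separated and on clustered tuples, appears in the work of Bj\"orklund and Gorodnik \cite{BG1}. Our use of a time-changed Brownian motion is modelled on Lyons' proof \cite{Ly} of Makarov's LIL \cite{Mak}. Correlations of values of forms were computed by averaging over the coefficients by Sarnak \cite{Sar} and VanderKam \cite{V1,V2}.

\section{Main results}

Throughout the paper, $L:[1,\infty)\to(0,\infty)$ is a $C^1$ function such that
\begin{equation}\label{eq:L}
\lim_{r\to\infty}\frac{rL'(r)}{L(r)}=0\qquad\text{and}\qquad V(T):=\int_1^T L(r)\,\frac{dr}{r}\longrightarrow\infty ,
\end{equation}
and
$$
\psi(r)=r^{n-d}L(r).
$$
For example, one can take $L(r)=(\log 2r)^a$ with $a\ge-1$, or $L(r)=\exp((\log 2r)^a)$ with $0<a<1$. We write $\Phi$ for the standard normal distribution function.

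\subsection{Small values of quadratic forms}

Let $Q$ be an indefinite quadratic form, and let $N_T(Q)$ be the number of solutions of
\begin{equation}\label{eq:opp}
|Q(x)|<\frac{L(|x|)}{|x|^{d-2}},\qquad x\in\bZ^d,\quad 1\le |x|\le T.
\end{equation}
For fixed intervals, asymptotic formulas go back to Eskin, Margulis and Mozes \cite{EMM}. Effective results for generic forms were obtained by Bourgain \cite{Bou}, Ghosh and Kelmer \cite{GK}, Athreya and Margulis \cite{AM}, and Kelmer and Yu \cite{KY}. Kleinbock and Skenderi \cite{KS} proved a Khintchine-type theorem, according to which the divergence of $V(T)$ is exactly the condition for \eqref{eq:opp} to have infinitely many solutions for almost every $Q$. Our first result describes the fluctuations of the number of these solutions.

\begin{theorem}[CLT for quadratic forms]\label{th:quad}
Let $d\ge3$, and let $\lambda$ be a probability measure on the indefinite quadratic forms in $d$ variables which is absolutely continuous with respect to Lebesgue measure on the coefficients. Then for every $\xi\in\bR$,
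$$
\lambda\left(\left\{Q:\ \frac{N_T(Q)-\vol(\Omega_T(Q))}{\sigma\,\vol(\Omega_T(Q))^{1/2}}<\xi\right\}\right)\longrightarrow\Phi(\xi)
$$
as $T\to\infty$, where $\sigma^2=4\zeta(d-1)/\zeta(d)-2$.
\end{theorem}

\subsection{Forms of higher degree}

For higher degrees, metric counting results are known for generic linear images of certain fixed forms \cite{KY,KS} and for generic diagonal forms \cite{BD,SWZ}. We let all the coefficients vary, and we allow any bounded interval $I$ with $|I|>0$. For $k\in\bZ\setminus\{0\}$ put $I_k=\sgn(k)^n|k|^{-d}I$, and define
\begin{equation}\label{eq:sigma}
\sigma^2=\frac1{2\zeta(d)|I|}\sum_{k,l\ne0}|I_k\cap I_l|.
\end{equation}
The series converges, and its diagonal terms show that $\sigma^2\ge1$.

\begin{theorem}[CLT for forms of any degree]\label{th:clt}
Let $d\ge3$ and $n\ge2$, and let $\lambda$ be an absolutely continuous probability measure on the indefinite forms of degree $n$ in $d$ variables. Then for every $\xi\in\bR$,
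$$
\lambda\left(\left\{F:\ \frac{N_T(F)-\vol(\Omega_T(F))}{\sigma\,\vol(\Omega_T(F))^{1/2}}<\xi\right\}\right)\longrightarrow\Phi(\xi)
$$
as $T\to\infty$.
\end{theorem}

Theorem \ref{th:quad} is the case $n=2$, $I=(-1,1)$, because $\sum_{k,l\ge1}\max(k,l)^{-d}=2\zeta(d-1)-\zeta(d)$. When $n=d$ and $L=1$, the target does not shrink. For instance, the number of solutions of $a<F(x)<b$ with $|x|\le T$ is asymptotically Gaussian for a random ternary cubic form $F$, after centring and scaling by the volume.

We note that \eqref{eq:L} forces the volume to be $T^{o(1)}$. Our method does not cover volumes which grow like a power of $T$, and in particular it says nothing about quadratic forms with a fixed interval.

\subsection{The error term for almost every form}

At the critical rate, the volume of $\Omega_T(F)$ is asymptotic to a constant multiple of $\log T$. In this case we can replace bounds of Schmidt's type by the exact order of the discrepancy.

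\begin{theorem}[LIL at the critical rate]\label{th:lil}
Let $d\ge3$, $n\ge2$ and $\psi(r)=r^{n-d}$. For Lebesgue almost every indefinite form $F$ of degree $n$ in $d$ variables, writing $v_T=\vol(\Omega_T(F))$, we have
$$
\limsup_{T\to\infty}\frac{N_T(F)-v_T}{\sqrt{2v_T\log\log v_T}}=\sigma
\qquad\text{and}\qquad
\liminf_{T\to\infty}\frac{N_T(F)-v_T}{\sqrt{2v_T\log\log v_T}}=-\sigma .
$$
\end{theorem}

\section{Ingredients and proofs}

Implied constants may depend on $d,n,I$ and $L$. Dependence on $F$ is always indicated.

\subsection{The space of forms and the main term}

Put $\delta(r)=r^{-d}L(r)$ and $\mu(x)=\min(x,1/x)$. The condition $F(x)\in\psi(|x|)I$ then reads $F(x/|x|)\in\delta(|x|)I$. Replacing $L(r)$ by $L(\max(r,r_0))$ changes $N_T$, $\vol(\Omega_T)$ and $V(T)$ by $O(1)$. We may therefore assume that $|rL'(r)/L(r)|\le1/10$ for all $r\ne r_0$. Then $\delta$ is decreasing, and
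\begin{equation}\label{eq:potter}
L(r)\le L(s)\,\mu(r/s)^{-1/10},\qquad \delta(kr)\le k^{-2.9}\delta(r)\qquad(r,s,k\ge1).
\end{equation}
Summing geometric series, we get
\begin{equation}\label{eq:dyadic}
\sum_{R=1,2,4,\ldots}L(R)\,\mu\big(\delta(R)/\delta(T)\big)^{1/10}\ll L(T).
\end{equation}
By \eqref{eq:L}, we have $L(r)=r^{o(1)}$, and $L(kr)/L(r)\to1$ uniformly for $k$ in compact subsets of $(0,\infty)$. Hence for each fixed $\eps\in(0,1)$,
\begin{equation}\label{eq:small}
\sup_{T^{1-\eps}\le r\le T}L(r)=o\big(V(T)-V(T^{1-\eps})\big),\quad\text{and in particular}\quad L(T)=o(V(T)).
\end{equation}

We identify the space $\cH$ of forms of degree $n$ with the symmetric tensors in $(\bR^d)^{\otimes n}$, with the induced Euclidean norm. For $u\in S^{d-1}$, the tensor $\nu(u)=u^{\otimes n}$ is a unit vector in $\cH$, and $F(u)=\langle F,\nu(u)\rangle$.

Let $\cP$ contain one vector from each pair $\pm v$ of primitive vectors in $\bZ^d$. For $v\in\cP$ and $k\ne0$ we write
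$$
u_v=v/|v|,\qquad F_v=F(u_v),\qquad \delta_v=\delta(|v|),\qquad I_{v,k}=\sgn(k)^n\,\delta(|k||v|)\,I .
$$
Then $|I_{v,k}|\ll|k|^{-2.9}\delta_v$, and
\begin{equation}\label{eq:count}
N_T(F)=\sum_{v\in\cP}\phi_v^T(F_v),\qquad\text{where}\quad \phi^T_v=\sum_{0<|k|\le T/|v|}1_{I_{v,k}} .
\end{equation}

Almost every $F\in\cH$ has non-zero discriminant, so that $0$ is a regular value of $F|_{S^{d-1}}$. For such $F$, the image under $F$ of the surface measure $\omega$ on $S^{d-1}$ has a smooth density near $0$. Let $c(F)$ be its value at $0$. It is positive when $F$ is indefinite. Put
$$
p_r(y)=r^{1/4}\max(0,1-r^{1/4}|y|)\qquad\text{and}\qquad G_F(x)=\delta(|x|)\,p_{|x|}\big(F(x/|x|)\big).
$$
Note that $\int p_r=1$ and that $G_F$ is even.

\begin{lemma}\label{l:main}
If $0$ is a regular value of $F|_{S^{d-1}}$, then $\vol(\Omega_T(F))=|I|c(F)V(T)+O_F(1)$, and
$$
\sum_{\substack{x\in\bZ^d\\ 1\le|x|\le T}}G_F(x)=c(F)V(T)+O_F(1),\qquad
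\sum_{\substack{v\in\cP\\ |v|\le T}}G_F(v)=\frac{c(F)V(T)}{2\zeta(d)}+O_F(1).
$$
\end{lemma}

\begin{proof}
We have
$$
\omega\{u:F(u)\in\delta(r)I\}=c(F)|I|\delta(r)+O_F(\delta(r)^2),\qquad \int p_r(F(u))\,d\omega(u)=c(F)+O_F(r^{-1/4}).
$$
In polar coordinates, this gives the first claim, and also $\int_{1\le|x|\le T}G_F=c(F)V(T)+O_F(1)$.

Next, $G_F(x)\ll|x|^{-d+7/20}$, and the Lipschitz constant of $G_F$ near $x$ is $O_F(|x|^{-d-2/5})$. For $k\ge1$, we compare the sum of $G_F1_{\{1\le|x|\le T\}}$ over $k\bZ^d$ with $k^{-d}$ times its integral, using cubes of side $k$. The cubes within distance $O(k)$ of the origin, and those meeting the sphere $|x|=T$, contribute $O(k^{-d+7/20})$ to the difference. The others contribute $O_F(k^{-d+3/5})$. So the sum over $k\bZ^d$ equals $k^{-d}c(F)V(T)+O_F(k^{-2})$. Taking $k=1$ gives the second claim, and M\"obius inversion gives the third.
\end{proof}

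\subsection{The method of Brownian embedding}

Let $(W_s)_{0\le s\le1}$ be a standard Brownian motion in $\cH$. From now on we take
$$
F=W_1,
$$
whose law is equivalent to Lebesgue measure. We shall approximate the discrepancy by a continuous martingale for the filtration of $W$, and then apply two classical results.

\begin{proposition}\label{p:bm}\
\begin{enumerate}
\item[(a)] \textup{(Dambis, Dubins and Schwarz; \cite[Ch.~V, Th.~1.7]{RY})} Let $(\mathsf M_s)_{0\le s<1}$ be a continuous martingale with $\mathsf M_0=0$. On an enlargement of the probability space there is a Brownian motion $\beta$ such that $\mathsf M_s=\beta(\langle \mathsf M\rangle_s)$ for all $s$.
\item[(b)] \textup{(Strassen \cite{Str})} Almost surely, as $s\to\infty$, the functions $\beta(s\,\cdot)/\sqrt{2s\log\log s}$ are relatively compact in $C[0,1]$, and the set of limit points of their values at $1$ is $[-1,1]$.
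\end{enumerate}
\end{proposition}

For $0\le t\le1/2$ put $\Xi_t=W_1-W_{1-t}$, so that $W_{1-t}=F-\Xi_t$. Let $\cG$ be the $\sigma$-algebra generated by these increments, and let $\bP_\cG$ and $\bE_\cG$ denote conditional probability and expectation. Doob's inequality on dyadic intervals shows that
\begin{equation}\label{eq:H}
H_0:=1+\sup_{0<t\le1/2}t^{-1/4}\|\Xi_t\|\qquad\text{satisfies}\qquad\bE H_0^2<\infty .
\end{equation}
Given $\cG$, the form $F$ is Gaussian with mean $\Xi_{1/2}$ and covariance $\frac12\,\mathrm{Id}$. For unit vectors $u_1,\dots,u_j$ with $j\le4$, put
$$
D(u_1,\dots,u_j)=\|\nu(u_1)\wedge\cdots\wedge\nu(u_j)\|\le1 .
$$
The Gram matrix of the $\nu(u_i)$ has determinant $D^2$ and eigenvalues at most $4$, so its least eigenvalue is $\gg D^2$. Hence, if $D>0$, the conditional density $\varrho$ of $(F(u_1),\dots,F(u_j))$ satisfies
\begin{equation}\label{eq:dens}
\|\varrho\|_\infty\ll D^{-1}\qquad\text{and}\qquad\|\nabla\varrho\|_\infty\ll D^{-2}.
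\end{equation}
In the next two subsections we work conditionally on $\cG$, and the test functions are allowed to be $\cG$-measurable.

\subsection{Estimates on pair correlations}

Let $\theta(x,x')$ denote the sine of the angle between two non-zero vectors. It defines a metric on the set of lines. We have $D(u,u')=(1-\langle u,u'\rangle^{2n})^{1/2}\ge\theta(u,u')$.

\begin{lemma}\label{l:angle}
For $v\in\cP$ with $|v|\le R$, and for $0<\eta\le1$,
$$
\sum_{\substack{w\in\cP\setminus\{v\},\ |w|\le R\\ \theta(v,w)\le\eta}}\frac1{\theta(v,w)}\ll R^d\big(\eta+R^{-1/2}\big).
$$
\end{lemma}

\begin{proof}
The vectors $w$ with $\theta(v,w)\le s$ lie in a cylinder of length $2R$ and radius $Rs$, so there are $O(R(1+Rs)^{d-1})$ of them. Summing over dyadic $s$, we find that the terms with $\theta\ge1/R$ contribute $O(R^d\eta)$. There are $O(R)$ other terms. Those with $\theta\ge R^{-3/2}$ contribute $O(R^{5/2})$. Since $\theta\ge R^{-2}$ always holds, the rest contribute $O(R^3)$, which is enough if $d\ge4$.

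Let $d=3$ and $\theta(v,w)\le s$. Then $v\times w$ is a non-zero integer vector in the plane $v^\perp$ of length at most $|v|Rs$. As $v$ is primitive, this vector determines $w$ modulo $\bZ v$. So the number of such $w$ is $\ll(|v|Rs)^2R/|v|\le R^4s^2$. Summing over dyadic $s\le R^{-3/2}$ gives $O(R^{5/2})$.
\end{proof}

\begin{lemma}[Almost orthogonality]\label{l:pair}
Let $h_v\in L^2(\bR)$, $v\in\cP$, be real functions, all but finitely many of them zero. Suppose that
$$
\int h_v=0\qquad\text{and}\qquad\int\big(1+|v|^{1/4}|y|\big)|h_v(y)|\,dy\le H\delta_v .
$$
Then
$$
\bE_\cG\Big(\sum_vh_v(F_v)\Big)^2\ll\sum_v\|h_v\|_2^2+H^2 .
$$
\end{lemma}

\begin{proof}
The diagonal terms are $O(\|h_v\|_2^2)$. Let $v\ne w$ with $|v|\le|w|$, put $\theta=\theta(v,w)$, and let $\varrho$ be the conditional density of $(F_v,F_w)$. By \eqref{eq:dens},
\begin{align*}
\big|\bE_\cG\, h_v(F_v)h_w(F_w)\big|&=\Big|\iint h_v(y)h_w(z)\big(\varrho(y,z)-\varrho(y,0)\big)\,dy\,dz\Big|\\
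&\ll H^2\delta_v\delta_w\min\big(\theta^{-1},|w|^{-1/4}\theta^{-2}\big).
\end{align*}
Fix $v$ and sum the minimum over $R/2<|w|\le R$. Splitting at $\theta=R^{-1/8}$ and using Lemma \ref{l:angle}, we get $O(R^{d-1/8})$. Since $\delta_w= R^{-d+o(1)}$ and $\sum_{|v|\le R}\delta_v\le R^{o(1)}$, the pairs with $R/2<|w|\le R$ contribute $\ll H^2R^{-1/8+o(1)}$. This is summable over dyadic $R$.
\end{proof}

\subsection{Well-separated tuples and higher-order correlations}

We call a set of three or four unit vectors \emph{$\eta$-separated} if $|u\wedge u'\wedge u''|\ge\eta$ for any three of its elements. In this case also $\theta(u,u')\ge\eta$ for any two of them. We apply this term, and the notation $D$, to subsets of $\cP$ through the map $v\mapsto u_v$.

\begin{lemma}\label{l:geom}
Let $j\in\{3,4\}$.
\begin{enumerate}
\item[(a)] If $A=\{u_1,\dots,u_j\}$ is $\eta$-separated, then $D(A)\ge\eta^5$, and for every unit vector $u$,
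$$
\dist\big(\nu(u),\spn\nu(A)\big)\ge\tfrac18\eta^3\min_i\theta(u,u_i).
$$
\item[(b)] The function $D^{-11/10}$ is integrable on $(S^{d-1})^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell,\ell'$ be linear forms of norm one whose product vanishes on a set $A$. The form $\ell\ell'\langle u,\cdot\rangle^{n-2}$ is orthogonal to $\nu(A)$. It has norm at most one, being the symmetrization of a unit tensor. Hence
\begin{equation}\label{eq:dual}
\dist\big(\nu(u),\spn\nu(A)\big)\ge|\ell(u)\ell'(u)| .
\end{equation}
Write $\theta_{ik}=\theta(u_i,u_k)$, let $\Pi_{ik}$ be the plane spanned by $u_i$ and $u_k$, and put $z_i=\dist(u_i,\Pi_{12})$. Applying \eqref{eq:dual} to $u_3$ and then to $u_4$, we get
\begin{equation}\label{eq:wedge}
D(u_1,u_2,u_3)\ge\theta_{12}\theta_{13}\theta_{23},\qquad
D(u_1,\dots,u_4)\ge\theta_{12}\theta_{13}\theta_{23}\theta_{34}\,z_4 .
\end{equation}

(a) The bound $D(A)\ge\eta^5$ follows from \eqref{eq:wedge}. For distinct $i,k,l$ we have
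\begin{equation}\label{eq:planes}
\dist(u,\Pi_{ik})+\dist(u,\Pi_{il})\ge\eta\,\theta(u,u_i).
\end{equation}
Indeed, after projection to $u_i^\perp$ the vector $u$ has length $\theta(u,u_i)$, and the two planes become lines at $\theta$-distance at least $\eta$.

Suppose that $s=\theta(u,u_1)$ is the least of the $\theta(u,u_i)$. Then $\theta(u,u_i)\ge\eta/2$ for $i\ge2$. By \eqref{eq:planes}, at most one of the planes $\Pi_{1k}$ is at distance less than $\eta s/2$ from $u$. If $j=3$, we apply \eqref{eq:dual} with $\ell$ vanishing on a plane $\Pi_{1k}$ at distance at least $\eta s/2$, and $\ell'$ vanishing at the remaining point. If $j=4$, then \eqref{eq:planes} also shows that at most one of $\Pi_{23},\Pi_{24},\Pi_{34}$ is at distance less than $\eta^2/4$ from $u$. So one of the three ways of splitting $A$ into two pairs gives two planes at distances at least $\eta s/2$ and $\eta^2/4$ from $u$. We conclude by \eqref{eq:dual}.

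(b) Since $D(u_1,u_2,u_3)\ge D(u_1,\dots,u_4)$, it is enough to treat $j=4$. By symmetry, we may integrate over the region where $s=\theta_{12}$ is the largest of the $\theta_{ik}$, $z_3\le z_4$, and $\theta_{23}\ge s/2$. There
$$
D\ge\tfrac12s^2\cdot\theta_{13}z_3^{1/2}\cdot\theta_{34}z_4^{1/2}.
$$
Let $q=11/10$. For any unit vector $u'$ and any plane $\Pi$, the set of $u\in S^{d-1}$ with $\theta(u,u')\le a$ and $\dist(u,\Pi)\le b$ has measure $O(a\min(a,b))$. Summing over dyadic $a$ and $b$, we get
$$
\int_{\theta(u,u')\le s}\big(\theta(u,u')\dist(u,\Pi)^{1/2}\big)^{-q}\,d\omega(u)\ll s^{2-3q/2}.
$$
We apply this to $u_4$ and then to $u_3$. What remains is the integral of $s^{4-5q}=\theta_{12}^{-3/2}$, which is finite because $d-1\ge2$.
\end{proof}

The next estimate is the main step of the proof. It says that, outside an event of small probability, a sum over pairs of slabs has variance no larger than that of a sum of orthogonal terms. Put $\cQ_R=\{v\in\cP:R^{3/4}\le|v|\le R\}$.

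\begin{proposition}\label{p:four}
There are $\kappa,c\in(0,1/10)$ such that for all large $R$ there is an event $\cE$, with $\bP_\cG(\cE^c)\ll R^{-c}$, which has the following property. Let $k_{v,w}:\bR^2\to\bR$ be measurable functions, indexed by distinct $v,w\in\cQ_R$. Suppose that each has integral zero in either variable when the other is fixed, and that
\begin{equation}\label{eq:kernel}
|k_{v,w}(y,z)|\le R^{\kappa}\exp\big(-R^{d-\kappa}(|y|+|z|)\big).
\end{equation}
Then $Y=\sum_{v\ne w}k_{v,w}(F_v,F_w)$ satisfies
$$
\bE_\cG\big[1_\cE Y^2\big]\ll\sum_{v\ne w}\frac{\|k_{v,w}\|_2^2}{\theta(v,w)}+R^{-c}.
$$
\end{proposition}

\begin{proof}
Put
$$
\Lambda=R^{2\kappa},\quad\rho=\Lambda R^{-d},\quad\Gamma=R^{1/640},\quad\eta_0=\Gamma^{-1/6},\quad\eta_1=R^{-1/10},
$$
and let $\cN=\{v\in\cQ_R:|F_v|\le\rho\}$. Below, $A$ denotes a subset of $\cQ_R$ with $j\in\{3,4\}$ elements. By \eqref{eq:dens}, $\bP_\cG(A\subset\cN)\ll\rho^jD(A)^{-1}$. Let $\cB_1$ be the event that $\cN$ contains a triple which is not $\eta_1$-separated, and let $\cB_2=\{|\cN|>\Gamma\}$. We take $\cE=(\cB_1\cup\cB_2)^c$.

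\smallskip
\emph{Step 1: the exceptional event.} Let $\eta\in\{\eta_0,\eta_1\}$, and consider a triple which is not $\eta$-separated. Either two of its members are at $\theta$-distance less than $\eta^{1/8}$, or all three distances are at least $\eta^{1/8}$ and the third direction is within $\eta^{7/8}$ of the plane spanned by the first two. For $s\ge1/R$, there are $O(R^ds)$ vectors $v\in\cQ_R$ with $u_v$ within $s$ of a given line or plane. Hence
\begin{equation}\label{eq:nonsep}
\#\{A:\ |A|=j,\ A\text{ is not $\eta_0$-separated}\}\ll R^{jd}\eta_0^{1/8}.
\end{equation}
For $\eta=\eta_1$, we use Lemma \ref{l:angle} in the first case and \eqref{eq:wedge} in the second. This gives
$$
\bP_\cG(\cB_1)\ll\Lambda^2\eta_1^{1/8}+\Lambda^3\eta_1^{-3/8}\eta_1^{7/8}\ll\Lambda^3R^{-1/80}.
$$
Also $\bP_\cG(\cB_2)\ll\Lambda/\Gamma$, by Markov's inequality.

\smallskip
\emph{Step 2: moderately clustered sets.} If $A$ is $\eta_1$-separated, then $D(A)\ge R^{-1/2}$. Moving each $v\in A$ within the unit cube centred at $v$ changes $D(A)$ by $O(R^{-3/4})$, and so by a factor of at most two. We may therefore compare the sum below with an integral, and Lemma \ref{l:geom}(b) gives
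\begin{equation}\label{eq:Dsum}
\sum_{|A|=j,\ A\ \eta_1\text{-separated}}D(A)^{-11/10}\ll R^{jd}.
\end{equation}
Let $Z_0$ be the number of $\eta_0$-separated sets $A\subset\cN$. Let $Z_1$ be the number of sets $A\subset\cN$ which are $\eta_1$-separated but not $\eta_0$-separated. By \eqref{eq:nonsep}, \eqref{eq:Dsum} and H\"older's inequality,
$$
\bE_\cG Z_0\ll\Lambda^4\qquad\text{and}\qquad\bE_\cG Z_1\ll\Lambda^4\eta_0^{1/88}.
$$

\emph{Step 3: separated sets on the exceptional event.} Let $A$ be $\eta_0$-separated and $w\notin A$. By Lemma \ref{l:geom}(a), given $\cG$ and $(F_v)_{v\in A}$, the variable $F_w$ is Gaussian with standard deviation $\gg\eta_0^3\min_{v\in A}\theta(v,w)$. By Lemma \ref{l:angle},
$$
\sum_{w\in\cQ_R\setminus A}\bP_\cG\big(A\cup\{w\}\subset\cN\big)\ll\eta_0^{-3}\Lambda\,\bP_\cG(A\subset\cN).
$$
On $\cB_2$, the set $\cN\setminus A$ has at least $\Gamma/2$ elements. Hence $\bE_\cG[1_{\cB_2}Z_0]\ll\Lambda^5\eta_0^{-3}\Gamma^{-1}$. Outside $\cB_2$ we have $Z_0\le\Gamma^4$. Together with Step 1, this gives
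$$
\bE_\cG[1_{\cE^c}Z_0]\ll\Lambda^5\Gamma^{-1/2}+\Lambda^3R^{-1/160}.
$$

\emph{Step 4: expanding the square.} Group the terms of $Y^2$ by the set of vectors involved:
$$
Y^2=\Sigma+\sum_Ak_A,\qquad 0\le\Sigma\le2\sum_{v\ne w}k_{v,w}(F_v,F_w)^2 .
$$
Here each $k_A$ is a sum of $O(1)$ products of two kernels. By \eqref{eq:dens},
$$
\bE_\cG\Sigma\ll\sum_{v\ne w}\|k_{v,w}\|_2^2/\theta(v,w).
$$
By \eqref{eq:kernel}, $|k_A|\ll\Lambda1_{\{A\subset\cN\}}+\Lambda e^{-R^\kappa}$, and the last term sums over all $A$ to $O(R^{-1})$. On $\cE$, every $A\subset\cN$ is $\eta_1$-separated. Therefore
$$
\bE_\cG\Big[1_\cE\sum_Ak_A\Big]=\sum_{A\ \eta_0\text{-separated}}\bE_\cG k_A+O\big(\Lambda\,\bE_\cG[1_{\cE^c}Z_0]+\Lambda\,\bE_\cG Z_1+R^{-1}\big).
$$
In each product making up $k_A$, some variable $F_v$ occurs only once, and the integral in this variable vanishes. So we may subtract from the joint density its value when this variable is zero. By \eqref{eq:dens} and \eqref{eq:kernel},
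$$
|\bE_\cG k_A|\ll D(A)^{-2}\Lambda\rho^{j+1}\le R\Lambda\rho^{j+1}
$$
for $\eta_0$-separated $A$. The sum over these $A$ is $O(\Lambda^6R^{1-d})$.

All the error terms, and $\bP_\cG(\cE^c)$, are $O(\Lambda^6R^{-c'})$ with an absolute constant $c'>0$. It remains to choose $\kappa$ small.
\end{proof}

\subsection{Martingale approximations}

Fix $\eps=\kappa/(4d)$. Let $\gamma_t$ be the centred Gaussian density on $\bR$ with variance $t$. For $v\in\cP$ put
$$
K_v=(1+V(|v|))^{2/3},\qquad\phi_v=\sum_{0<|k|\le K_v}1_{I_{v,k}},\qquad\phi_{v,t}=\phi_v*\gamma_t,\qquad e_v(t)=\|\phi_{v,t}'\|_2^2,
$$
with $\phi_{v,0}=\phi_v$. The function $\phi_v$ is supported within $O(\delta_v)$ of $0$, and it satisfies $\|\phi_v\|_1\ll\delta_v$ and $\|\phi_v\|_\infty\le2K_v=|v|^{o(1)}$. The heat equation gives
\begin{equation}\label{eq:energy}
\|\phi_{v,a}\|_2^2=\int_a^\infty e_v(t)\,dt\qquad(a\ge0).
\end{equation}

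\begin{lemma}\label{l:heat}
We have
$$
e_v(t)\ll\frac{\delta_v}{t}\,\mu\big(\sqrt t/\delta_v\big)^{1/5}\qquad\text{and}\qquad
\Big(\int_0^\infty\|\phi'_{v,t}\|_4^2\,dt\Big)^2\ll\delta_vK_v^{11/10}.
$$
Moreover, $\|\phi_v\|_2^2/\delta_v\to2\zeta(d)|I|\sigma^2$ as $|v|\to\infty$.
\end{lemma}

\begin{proof}
For an interval $J$, the function $(1_J*\gamma_t)'$ is the difference of two translates of $\gamma_t$. Hence
$$
\|(1_J*\gamma_t)'\|_2\ll t^{-1/4}\min(1,|J|/\sqrt t),\qquad\|(1_J*\gamma_t)'\|_4\ll t^{-3/8}\min(1,|J|/\sqrt t).
$$
With $x=\delta_v/\sqrt t$, we have $\sum_k\min(1,|I_{v,k}|/\sqrt t)\ll\min(x^{2/5},x)$. This gives the first bound. Next, $\int_0^\infty\|(1_J*\gamma_t)'\|_4^2\,dt\ll|J|^{1/2}$. By Minkowski's inequality, the second quantity is
$$
\ll\Big(\sum_{0<|k|\le K_v}|I_{v,k}|^{1/4}\Big)^4\ll\delta_vK_v^{11/10}.
$$
Finally, $|I_{v,k}\cap I_{v,l}|/\delta_v$ tends to $|I_k\cap I_l|$ and is $O(\max(|k|,|l|)^{-2.9})$. Since $K_v\to\infty$, the last claim follows from \eqref{eq:sigma} and dominated convergence.
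\end{proof}

Thus $e_v$ is concentrated near $t=\delta_v^2$. Define the time windows
$$
J_v=\big[\,|v|^{-2d-\eps},\,|v|^{-2d+\eps}\,\big]\cap(0,1/2],\qquad J_v^T=J_v\cap[\delta(T)^2,\infty).
$$
By Lemma \ref{l:heat}, $\int_0^ae_v\ll\delta_v(\sqrt a/\delta_v)^{1/5}$ and $\int_b^\infty e_v\ll\delta_v(\delta_v/\sqrt b)^{1/5}$. Since $\delta_v=|v|^{-d+o(1)}$, we get
\begin{equation}\label{eq:window}
\int_{(0,\infty)\setminus J_v}e_v\ll\delta_v|v|^{-\eps/20},
\end{equation}
and the right-hand side is summable over $v$. Taking $a=b=\delta(T)^2$ and using \eqref{eq:dyadic}, we deduce that
\begin{equation}\label{eq:boundary}
\sum_{|v|\le T}\int_{(0,\infty)\setminus J_v^T}e_v+\sum_{|v|>T}\int_{J_v^T}e_v\ll1+L(T).
\end{equation}

Now define, for $s<1$,
$$
\mathsf M_s=\sum_{v\in\cP}\int_0^s1_{J_v}(1-r)\,\phi'_{v,1-r}\big(W_r(u_v)\big)\,dW_r(u_v),
$$
with $\mathsf M_s=0$ for $s\le0$. On each interval $[0,s]$ only finitely many terms are non-zero, and their integrands are bounded. So $\mathsf M$ is a continuous martingale. Put
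$$
M_T=\mathsf M_{1-\delta(T)^2}\qquad\text{and}\qquad\tau_T=\langle\mathsf M\rangle_{1-\delta(T)^2}.
$$

\begin{proposition}\label{p:approx}
Almost surely, $N_T(F)-\vol(\Omega_T(F))=M_T+E_T+O_F(1)$, where
$$
\bE E_T^2\ll1+L(T)+V(T)^{2/5}.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{l:main}, we may take $E_T=N_T(F)-|I|\sum_{1\le|x|\le T}G_F(x)-M_T$. By It\^o's formula, $M_T=\sum_vx_v(F_v)$, where
$$
x_v(y)=\phi_{v,a}\big(y-\Xi_a(u_v)\big)-\phi_{v,b}\big(y-\Xi_b(u_v)\big)\qquad\text{if }J_v^T=[a,b],
$$
and $x_v=0$ if $J_v^T$ is empty. Together with \eqref{eq:count}, this gives $E_T=\sum_vh_v(F_v)$, where
$$
h_v=\phi_v^T-\pi_v-x_v,\qquad\pi_v=\sum_{0<|k|\le T/|v|}|I_{v,k}|\,p_{|k||v|}.
$$
The functions $h_v$ are $\cG$-measurable and have integral zero. For $t\in J_v$ we have
\begin{equation}\label{eq:shift}
\sqrt t\le|v|^{-5/2}\qquad\text{and}\qquad|\Xi_t(u_v)|\le H_0|v|^{-5/4}.
\end{equation}
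So Lemma \ref{l:pair} applies with $H\ll H_0$. By \eqref{eq:H}, it remains to bound $\sum_v\bE\|h_v\|_2^2$.

First, $\|\pi_v\|_2\ll\delta_v|v|^{1/8}$, and so $\sum_v\|\pi_v\|_2^2\ll1$.

Second, for $|v|\le T$, the difference $\phi_v^T-\phi_v$ involves only $|k|>\min(K_v,T/|v|)$. By Minkowski's inequality,
$$
\sum_{|v|\le T}\|\phi_v^T-\phi_v\|_2^2\ll\sum_{|v|\le T}\delta_v\Big(K_v^{-9/10}+(|v|/T)^{9/10}\Big)\ll1+V(T)^{2/5}+L(T).
$$

Third, $\Xi_b(u_v)-\Xi_a(u_v)$ has density $\gamma_{b-a}$. So \eqref{eq:energy} gives, for $0\le a\le b\le1/2$,
$$
\bE\big\|\phi_{v,a}(\cdot-\Xi_a(u_v))-\phi_{v,b}(\cdot-\Xi_b(u_v))\big\|_2^2=\|\phi_{v,a}\|_2^2-\|\phi_{v,b}\|_2^2=\int_a^be_v .
$$
It follows that $\bE\|x_v\|_2^2=\int_{J_v^T}e_v$ and $\bE\|\phi_v-x_v\|_2^2\le2\int_{(0,\infty)\setminus J_v^T}e_v$. We use the former for $|v|>T$ and the latter for $|v|\le T$, and conclude by \eqref{eq:boundary}.
\end{proof}

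\subsection{Estimating the quadratic variation}

Since $d\langle W(u),W(u')\rangle_s=\langle u,u'\rangle^n\,ds$, we have
$$
\tau_T=\sum_{v,w\in\cP}\langle u_v,u_w\rangle^n\int_{J_v^T\cap J_w^T}\phi'_{v,t}\big(F_v-\Xi_t(u_v)\big)\,\phi'_{w,t}\big(F_w-\Xi_t(u_w)\big)\,dt .
$$
Write $\tau_T=\tau_T'+\tau_T''$, where $\tau_T'$ collects the terms with $v=w$.

\begin{lemma}[Diagonal terms]\label{l:diag}
We have $\tau'_T=P_T+E'_T+E''_T$, where $P_T/V(T)\to\sigma^2|I|c(F)$ almost surely, and
$$
\bE|E_T'|\ll1+L(T),\qquad\bE|E_T''|^2\ll(1+V(T))^{7/4}.
$$
\end{lemma}

\begin{proof}
Put
$$
q_v(y)=\int_{J_v}\phi'_{v,t}\big(y-\Xi_t(u_v)\big)^2\,dt\qquad\text{and}\qquad a_v=\int q_v=\int_{J_v}e_v .
$$
The numbers $a_v$ are deterministic. By \eqref{eq:energy}, \eqref{eq:window} and Lemma \ref{l:heat}, $a_v/\delta_v\to2\zeta(d)|I|\sigma^2$. We take
$$
P_T=\sum_{|v|\le T}a_vp_{|v|}(F_v),\qquad E_T'=\tau'_T-\sum_{|v|\le T}q_v(F_v),\qquad E_T''=\sum_{|v|\le T}(q_v-a_vp_{|v|})(F_v).
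$$
The terms of $P_T$ are non-negative and equal to $(a_v/\delta_v)G_F(v)$, so the claim about $P_T$ follows from Lemma \ref{l:main}. For $t\le1/2$, the variable $F_v-\Xi_t(u_v)=W_{1-t}(u_v)$ has density at most $1$. So the bound for $E_T'$ follows from \eqref{eq:boundary}.

To estimate $E_T''$, note that
$$
\|\phi'_{v,t}\|_\infty\ll K_vt^{-1/2}\qquad\text{and}\qquad\int|y|\,|\phi'_{v,t}(y)|\,dy\ll\delta_vt^{-1/2}(\delta_v+\sqrt t).
$$
By \eqref{eq:shift}, this gives $\int|y|q_v(y)\,dy\ll H_0\delta_v|v|^{-1}$. Hence Lemma \ref{l:pair} applies to $h_v=q_v-a_vp_{|v|}$ with $H\ll H_0$. By Minkowski's inequality, $\|q_v\|_2\le\int\|\phi'_{v,t}\|_4^2\,dt$. Lemma \ref{l:heat} now gives
$$
\bE|E_T''|^2\ll1+\sum_{|v|\le T}\delta_vK_v^{11/10}\ll(1+V(T))^{7/4}.\qedhere
$$
\end{proof}

\begin{lemma}[Off-diagonal terms]\label{l:off}
There is $c>0$ with the following property. For all large $T$ and all $T'\in[T^{1-\eps},T]$, there is an event $\cE_{T',T}$ such that
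$$
\bP(\cE_{T',T}^c)\ll T^{-c}\qquad\text{and}\qquad\bE\big[1_{\cE_{T',T}}(\tau''_T-\tau''_{T'})^2\big]\ll\int_{T'}^TL(r)^2\,\frac{dr}r+T^{-c}.
$$
\end{lemma}

\begin{proof}
Let $U=[\delta(T)^2,\delta(T')^2]$. Then $\tau''_T-\tau''_{T'}=\sum_{v\ne w}k_{v,w}(F_v,F_w)$, where
$$
k_{v,w}(y,z)=\langle u_v,u_w\rangle^n\int_{U\cap J_v\cap J_w}\phi'_{v,t}\big(y-\Xi_t(u_v)\big)\,\phi'_{w,t}\big(z-\Xi_t(u_w)\big)\,dt .
$$
These kernels are $\cG$-measurable and have integral zero in each variable. Every $t\in U$ satisfies $T^{-2d-o(1)}\le t\le T^{-2d(1-\eps)+o(1)}$. So if $J_v$ meets $U$ and $T$ is large, then $T^{1-2\eps}\le|v|\le T^{1+\eps}$. In particular, $v\in\cQ_R$ with $R=T^{1+\eps}$.

Put $\ell=T^{-d+3d\eps}$, and let $\cE'\in\cG$ be the event that $\|\Xi_t\|\le\ell$ for all $t\le\delta(T')^2$. By Doob's inequality, it fails with probability $O(T^{-\eps})$. For large $T$ and for the relevant $v$ and $t$, we have $\sqrt t\le\ell$, and $\phi_v$ is supported in $[-\ell,\ell]$. Hence on $\cE'$,
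$$
\big|\phi'_{v,t}(y-\Xi_t(u_v))\big|\ll K_vt^{-1/2}e^{-|y|/\ell}.
$$
Now $K_v=T^{o(1)}$ and $\int_Udt/t\ll\log T$. Also $1/\ell\ge R^{d-\kappa}$, because $4d\eps=\kappa$. So \eqref{eq:kernel} holds on $\cE'$ for large $T$. We let $\cE_{T',T}$ be the intersection of $\cE'$ with the event $\cE$ from Proposition \ref{p:four}.

It remains to bound the sum appearing in that proposition. Put $\mu_v(t)=\mu(\sqrt t/\delta_v)^{1/10}$. By Minkowski's inequality and Lemma \ref{l:heat},
$$
\|k_{v,w}\|_2\le\int_U(e_ve_w)^{1/2}\,dt\ll(\delta_v\delta_w)^{1/2}\int_U\mu_v(t)\mu_w(t)\,\frac{dt}t .
$$
The last integral is $O(1)$, so its square is bounded by a constant times itself. Thus
$$
\sum_{v\ne w}\frac{\|k_{v,w}\|_2^2}{\theta(v,w)}\ll\int_U\sum_{v\ne w}\frac{\delta_v\mu_v(t)\,\delta_w\mu_w(t)}{\theta(v,w)}\,\frac{dt}t .
$$
By Lemma \ref{l:angle}, the sum of $1/\theta(v,w)$ over distinct $v,w$ with $|v|\le R_1$ and $|w|\le R_2$ is $O(R_1^dR_2^d)$. So for $t=\delta(r)^2$, a dyadic decomposition and \eqref{eq:dyadic} show that the inner sum is $O(L(r)^2)$. Since $|dt/t|\ll dr/r$, the lemma follows.
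\end{proof}

\begin{proposition}\label{p:qv}
As $T\to\infty$, $\tau_T/V(T)\to\sigma^2|I|c(F)$ in probability. If $L=1$, the convergence holds almost surely.
\end{proposition}

\begin{proof}
By Lemma \ref{l:diag} and \eqref{eq:small}, the first claim will follow if $\tau_T''/V(T)\to0$ in probability. Let $\eta>0$, and fix $T_*$ large in terms of $\eta$. For $T>T_*$, put $T_i=T^{(1-\eps)^i}$, and let $m$ be the first index with $T_m\le T_*$. By \eqref{eq:small},
$$
\int_{T_{i+1}}^{T_i}L(r)^2\,\frac{dr}r\le\eta^2\big(V(T_i)-V(T_{i+1})\big)^2\qquad(i<m).
$$
We also have $\sum_{i<m}T_i^{-c/2}\le\eta$. By Lemma \ref{l:off}, the event $\cE_*=\bigcap_{i<m}\cE_{T_{i+1},T_i}$ has probability $1-O(\eta)$, and
$$
\bE\big[1_{\cE_*}|\tau''_T-\tau''_{T_m}|\big]\ll\eta\,(V(T)+1).
$$
Since $\sup_{S\le T_*}|\tau_S''|$ is almost surely finite and $\eta$ is arbitrary, the first claim follows.

Now let $L=1$, so that $V(T)=\log T$. Fix $1<b\le1/(1-\eps)$, and put $S_m=\exp(b^m)$. By Lemma \ref{l:off},
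$$
\bP\big(|\tau''_{S_m}-\tau''_{S_{m-1}}|>b^{3m/4}\big)\ll b^{-m/2}.
$$
By Lemma \ref{l:diag},
$$
\bP\big(|E'_{S_m}|+|E''_{S_m}|>b^{15m/16}\big)\ll b^{-m/8}.
$$
The Borel--Cantelli lemma now gives almost sure convergence along $(S_m)$. The function $\tau_T$ is non-decreasing, and $V(S_{m+1})=bV(S_m)$. So letting $b\to1$ along a sequence completes the proof.
\end{proof}

\subsection{Conclusion of the proofs}

By Proposition \ref{p:bm}(a) and Proposition \ref{p:approx}, there is a Brownian motion $\beta$ such that
\begin{equation}\label{eq:final}
N_T(F)-\vol(\Omega_T(F))=\beta(\tau_T)+E_T+O_F(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:clt}]
Put $\beta_T(s)=V(T)^{-1/2}\beta(V(T)s)$. We regard $\beta_T$ as an element of $C[0,\infty)$, with a metric of locally uniform convergence. We claim that for every integrable random variable $Z$ and every bounded Lipschitz function $\Psi$ on this space,
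\begin{equation}\label{eq:mixing}
\bE[Z\,\Psi(\beta_T)]\longrightarrow\bE[Z]\;\bE[\Psi(\beta)].
\end{equation}
After conditioning on $\beta$ and approximating in $L^1$, we may assume that $Z$ depends only on $\beta|_{[0,s_0]}$ for some $s_0$. The process $V(T)^{-1/2}\big(\beta(s_0+V(T)s)-\beta(s_0)\big)$ is then a Brownian motion independent of $Z$. Its distance from $\beta_T$ tends to zero in probability, and \eqref{eq:mixing} follows.

Let $g$ be the density of $\lambda$ with respect to the law of $F$, and let $\bP'=g(F)\,\bP$. Under $\bP'$, the form $F$ has law $\lambda$, and $c(F)>0$ almost surely. By \eqref{eq:mixing}, the pair $(\beta_T,c(F))$ converges in law under $\bP'$ to $(\beta',c(F))$, where $\beta'$ is a Brownian motion independent of $F$. Convergence in probability under $\bP$ implies the same under $\bP'$. So Proposition \ref{p:qv} and Lemma \ref{l:main} give
$$
\frac{\beta(\tau_T)}{\sigma\vol(\Omega_T(F))^{1/2}}=\frac{\beta_T\big(\tau_T/V(T)\big)}{\sigma\big(|I|c(F)+o(1)\big)^{1/2}}\longrightarrow\frac{\beta'\big(\sigma^2|I|c(F)\big)}{\big(\sigma^2|I|c(F)\big)^{1/2}}
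$$
in law, and the limit is a standard Gaussian variable. By Proposition \ref{p:approx} and \eqref{eq:small}, the other terms in \eqref{eq:final} are $o(V(T)^{1/2})$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lil}]
We work on the event $c(F)>0$, where $v_T=|I|c(F)\log T+O_F(1)$. Put $T_j=\exp(j^2)$. By Proposition \ref{p:approx}, $\sum_jj^{-2}\,\bE E_{T_j}^2<\infty$, and so $E_{T_j}=o(j)$ almost surely. By Proposition \ref{p:qv}, the times $s_j=\tau_{T_j}$ almost surely satisfy $s_j\sim\sigma^2v_{T_j}$. In particular, $s_j\to\infty$ and $s_{j+1}/s_j\to1$.

Relatively compact subsets of $C[0,1]$ are equicontinuous. So Proposition \ref{p:bm}(b) shows that, almost surely, $\beta(s)/\sqrt{2s\log\log s}$ has upper limit $1$ and lower limit $-1$ along every sequence with these two properties. By \eqref{eq:final}, this proves the theorem along $(T_j)$.

Finally, $N_T(F)$ and $v_T$ are non-decreasing in $T$, and $v_{T_{j+1}}-v_{T_j}=O_F(j)$. Hence for $T_j\le T\le T_{j+1}$,
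$$
N_{T_j}(F)-v_{T_j}-O_F(j)\le N_T(F)-v_T\le N_{T_{j+1}}(F)-v_{T_{j+1}}+O_F(j).
$$
Since $j\ll_F v_T^{1/2}$, the upper and lower limits over all $T$ are the same as those along $(T_j)$. The law of $F$ is equivalent to Lebesgue measure, so the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J.~S. Athreya and G.~A. Margulis, \emph{Values of random polynomials at integer points}, J. Mod. Dyn. 12 (2018), 9--16.

\bibitem{BFG} M. Bj\"orklund, R. Fregoli and A. Gorodnik, \emph{Central limit theorems in multiplicative Diophantine approximation}, arXiv:2601.13726.

\bibitem{BG1} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems in the geometry of numbers}, arXiv:1706.09218.

\bibitem{BG2} M. Bj\"orklund and A. Gorodnik, \emph{Counting in generic lattices and higher rank actions}, arXiv:2101.04931.

\bibitem{Bou} J. Bourgain, \emph{A quantitative Oppenheim theorem for generic diagonal quadratic forms}, Israel J. Math. 215 (2016), 503--512.

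\bibitem{BD} J. Br\"udern and R. Dietmann, \emph{Random Diophantine inequalities of additive type}, arXiv:1110.3496.

\bibitem{Das} S. Das, \emph{Central limit theorems for lattice point counting on tessellated domains}, arXiv:2406.05429.

\bibitem{DFV} D. Dolgopyat, B. Fayad and I. Vinogradov, \emph{Central limit theorems for simultaneous Diophantine approximations}, J. \'Ec. polytech. Math. 4 (2017), 1--35.

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998), 93--141.

\bibitem{GK} A. Ghosh and D. Kelmer, \emph{A quantitative Oppenheim theorem for generic ternary quadratic forms}, arXiv:1606.02388.

\bibitem{Holm} K. Holm, \emph{A central limit theorem for counting functions related to symplectic lattices and bounded sets}, arXiv:2205.12637.

\bibitem{KY} D. Kelmer and S. Yu, \emph{Values of random polynomials in shrinking targets}, Trans. Amer. Math. Soc. 373 (2020), 8677--8695.

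\bibitem{KS} D. Kleinbock and M. Skenderi, \emph{Khintchine-type theorems for values of subhomogeneous functions at integer points}, arXiv:1910.02067.

\bibitem{Ly} T. Lyons, \emph{A synthetic proof of Makarov's law of the iterated logarithm}, Bull. London Math. Soc. 22 (1990), 159--162.

\bibitem{Mak} N.~G. Makarov, \emph{On the distortion of boundary sets under conformal mappings}, Proc. London Math. Soc. 51 (1985), 369--384.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, 1999.

\bibitem{Sar} P. Sarnak, \emph{Values at integers of binary quadratic forms}, in: Harmonic analysis and number theory, CMS Conf. Proc. 21 (1997), 181--203.

\bibitem{Sch} W.~M. Schmidt, \emph{A metrical theorem in geometry of numbers}, Trans. Amer. Math. Soc. 95 (1960), 516--529.

\bibitem{Str} V. Strassen, \emph{An invariance principle for the law of the iterated logarithm}, Z. Wahrsch. Verw. Gebiete 3 (1964), 211--226.

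\bibitem{SS} A. Str\"ombergsson and A. S\"odergren, \emph{On the generalized circle problem for a random lattice in large dimension}, Adv. Math. 345 (2019), 1042--1074.

\bibitem{SWZ} Y.-C. Sun, X. Wang and L. Zhao, \emph{Random Diophantine inequalities in few variables}, arXiv:2611.14865.

\bibitem{V1} J.~M. VanderKam, \emph{Values at integers of homogeneous polynomials}, Duke Math. J. 97 (1999), 379--412.

\bibitem{V2} J.~M. VanderKam, \emph{Correlations of eigenvalues on multi-dimensional flat tori}, Comm. Math. Phys. 210 (2000), 203--223.

\end{thebibliography}

\end{document}
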